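\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Gorenstein Toric Fano Varieties with Few Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Picard rank of a Gorenstein toric Fano variety is at most
logarithmic in its number of torus fixed points, uniformly in the dimension.
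As a consequence we answer a question of He on polar pairs of reflexive
polytopes: the largest Picard rank of the variety with fewer fixed points,
among pairs of Picard stage at most $\eps$, has order $\log\eps$.
\end{abstract}
\maketitle

\section{Background and Introduction}\label{intro}
Let $N\cong\Z^d$ and $M$ be dual lattices, spanning real vector spaces $N_\R$
and $M_\R$. A lattice polytope $P\subset N_\R$ with the origin in its interior
is \emph{reflexive} if its polar
$$Q=\{q\in M_\R\mid\ip{q}{x}\geq-1\text{ for all }x\in P\}$$
is again a lattice polytope. The cones over the faces of $P$ form the fan of a
complex Gorenstein toric Fano variety $X$, and all such varieties arise in
this way. The cones over the faces of $Q$ define a second such variety $Y$.
We call $(X,Y)$ a \emph{polar pair}. These pairs are the ambient spaces in
Batyrev's mirror construction~\cite{Bat94}, and there are finitely many in
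each dimension. Our reference for toric geometry is~\cite{CLS11}.

Three invariants of $X$ will concern us. The \emph{Euler characteristic}
$\chi_X$ is the number of torus fixed points, and so counts the facets of $P$,
or the vertices of $Q$. The \emph{Picard rank} $\rho_X$ is given by
$$\dim\D(P)=d+\rho_X,$$
where $\D(P)$ is the space of functions $N_\R\to\R$ which are linear on the
cone over each facet of $P$; indeed $\Pic(X)\otimes\R=\D(P)/M_\R$. The
\emph{pseudo-index} $\iota_X$ is the least anticanonical degree of a rational
curve on $X$. The degrees of the invariant curves are the lattice lengths of
the edges of $Q$, so every edge of $Q$ has length at least $\iota_X$.

The Picard rank has mostly been compared with the dimension.
Casagrande~\cite{Cas06} proved that $\rho_X\leq2d$ when $X$ is
$\mathbb{Q}$-factorial, and He and Nill~\cite{HN26} have recently removed that
hypothesis. The Mukai inequality $\rho_X(\iota_X-1)\leq d$ is proved
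in~\cite{Cas06} in the $\mathbb{Q}$-factorial case, and by Fujita~\cite{Fuj19}
in general.

A comparison with the Euler characteristic was begun by He. For a polar pair
of dimension $d\geq3$, labelled so that $\chi_X\leq\chi_Y$, he defines the
\emph{Picard stage}
$$\eps=\chi_X-d+1-\rho_X-\rho_Y.$$
He proved that $\eps\geq0$, with equality exactly when $P$ is simple
(see~\cite[\S1]{He26}). In that case $\rho_X=1$ by a theorem of
Eikelberg~\cite{Eik93}, whereas $\rho_Y$ can be arbitrarily large. The pairs
with $\eps=1$ are described in~\cite{He26}: they have $\rho_X=1$, apart from
some in dimension three which have $\rho_X=2$. In~\cite[\S1]{He26} He asks how
fast $\rho_X$ grows as $\eps$ increases. To our knowledge, no bound for
$\rho_X$ in terms of $\eps$ alone was known for any $\eps\geq2$.

Our purpose is to answer this question. The main work is to show that $\chi_X$
is exponentially large in $\rho_X$, with no assumption that $P$ is simplicial.
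The proof has four steps.
\begin{itemize}
\item[(i)] To a facet of $P$ and a vertex outside it we attach a curve class,
whose degree is the lattice height of the vertex above the facet.
\item[(ii)] A volume comparison finds a facet, and $\rho_X$ vertices with
independent classes, whose heights have product at most $\chi_X$.
\item[(iii)] If $n$ of these vertices have height one, then walking along
edges produces exponentially many (in $n$) vertices of $Q$.
\item[(iv)] A separate argument bounds $d$, and hence $\chi_X$, in terms of
$\eps$ whenever $\rho_X\geq2$.
\end{itemize}

Sets of vertices with independent classes come from the work of
Eikelberg~\cite{Eik92} and Fujita~\cite{Fuj19}, and sorting vertices by height
is central to~\cite{Cas06,Nil05,HN26}. Step (ii) is modelled on the inequality
of Rogers and Shephard between a section and a projection~\cite{RS58}, and on
the use of exponential weights by Dyer, Frieze and McDiarmid~\cite{DFM86}.
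Step (iv) adapts the Lefschetz-type proof (see~\cite{McM93}) of Barnette's
lower bound theorem~\cite{Bar73}.

The results are collected in the following two theorems. Throughout,
$\tau=(1+\sqrt5)/2$.

\begin{thm}\label{mainEuler}
Let $X$ be a Gorenstein toric Fano variety of positive dimension.
\begin{itemize}
\item[(i)] We have $\chi_X\geq\iota_X^{\rho_X}$, with equality if and only if
$X\cong(\PP^{\iota_X-1})^{\rho_X}$.
\item[(ii)] Whatever the pseudo-index,
$$\rho_X\leq\log_2\chi_X+\log_\tau\chi_X<2.45\log_2\chi_X.$$
\end{itemize}
\end{thm}

\begin{thm}\label{mainStage}
Let $(X,Y)$ be a polar pair of dimension $d\geq3$ and Picard stage $\eps$,
with $\chi_X\leq\chi_Y$. Then
$$(d-3)(\rho_X-1)\leq\eps\qquad\text{and}\qquad
\rho_X\leq2.45\log_2(6\eps+14).$$
In particular, for each $\eps$ only finitely many pairs of stage $\eps$, over
all dimensions $d\geq3$, have $\rho_X\geq2$.

The logarithmic order is best possible: for all sufficiently large $\eps$
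there is a pair of stage at most $\eps$ with $\rho_X\geq1.54\log_2\eps$.
\end{thm}

We also show that the smaller of $\rho_X$ and $\rho_Y$ can have order
$\log\eps$ (Proposition~\ref{bothLarge}). We do not determine the optimal
constant in front of the logarithm.

\section{Counting the Facets: The Heights of the Vertices}\label{heights}
In this section and the next we drop the subscript $X$ from $\chi$, $\rho$ and
$\iota$. Let $\V$ be the vertex set of $P$. For a vertex $q$ of $Q$, let $F_q$
be the corresponding facet of $P$ and let $\sigma_q$ be the cone over $F_q$.

\begin{defn}
The \emph{height} of $v\in\V$ above $F_q$ is $h_q(v)=1+\ip{q}{v}$. It is a
non-negative integer, and is zero exactly when $v\in F_q$.
\end{defn}

For $\varphi\in\D(P)$, let $m_q(\varphi)\in M_\R$ be the linear function which
agrees with $\varphi$ on $\sigma_q$. Let $\kappa\in\D(P)$ be the function equal
to $1$ on the boundary of $P$, so that $m_q(\kappa)=-q$.

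Let $E$ be the dual space of $\D(P)$. Evaluation at $x\in N_\R$ gives an
element $\tilde x\in E$, and the elements $\tilde v$ with $v\in\V$ span $E$. We
regard $\kappa$ also as a linear function on $E$; thus
$\kappa(\tilde x)=\kappa(x)$. Dual to the inclusion $M_\R\subset\D(P)$ there is
a surjection $\pi:E\to N_\R$, with $\pi(\tilde x)=x$. Its kernel $A$ is the
space of real curve classes of $X$, and has dimension $\rho$.

Each vertex $q$ of $Q$ gives a linear section $s_q:N_\R\to E$ of $\pi$ and a
linear projection $r_q:E\to A$, namely
$$s_q(x)(\varphi)=\ip{m_q(\varphi)}{x},\qquad r_q(z)=z-s_q(\pi(z)).$$
We have $s_q(x)=\tilde x$ for $x\in\sigma_q$. For $v\in\V$ we abbreviate
$r_q(\tilde v)$ to $r_q(v)$. Then
\begin{equation}\label{degree}
\kappa(r_q(v))=h_q(v),\qquad\text{and}\qquad r_q(v)=0\text{ if }v\in F_q.
\end{equation}

\begin{lem}\label{edgeLem}
Let $q$ and $q'=q+\ell e$ be the ends of an edge of $Q$, with $e\in M$
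primitive and $\ell$ a positive integer. There exists $c\in A$ such that
$s_q(x)-s_{q'}(x)=\ip{e}{x}c$ for all $x\in N_\R$. For every $v\in\V$,
$$r_{q'}(v)=r_q(v)+\ip{e}{v}c\qquad\text{and}\qquad
h_{q'}(v)=h_q(v)+\ell\ip{e}{v}.$$
\end{lem}
\begin{proof}
The linear map $s_q-s_{q'}$ takes values in $A$. It vanishes on
$\sigma_q\cap\sigma_{q'}$, which spans the hyperplane $e^\perp$. This gives $c$,
and the two formulae follow from the definitions.
\end{proof}

\begin{defn}
A set $T\subset\V$ is \emph{independent at $q$} if the classes $r_q(v)$,
$v\in T$, form a linearly independent family.
\end{defn}

\begin{prop}\label{volProp}
There exist a vertex $q$ of $Q$ and a set $T$ of $\rho$ vertices of $P$,
independent at $q$, such that $\prod_{v\in T}h_q(v)\leq\chi$.
\end{prop}
\begin{proof}
Fix Lebesgue measures on $N_\R$ and $A$, and transport their product to $E$ by
the isomorphism $(\pi,r_q)$. Since $r_q-r_{q'}$ factors through $\pi$, the
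resulting measure does not depend on $q$. Let $C\subset E$ be the cone
generated by the $\tilde v$, $v\in\V$. It is full-dimensional and $\kappa$
equals $1$ on its generators, so the integrals
$$I=\int_Ce^{-\kappa},\qquad\alpha_q=\int_{\sigma_q}e^{-\kappa}$$
are finite and positive.

Fix $q$. By~\eqref{degree}, the cone $r_q(C)\subset A$ is generated by the
$r_q(v)$ with $v\notin F_q$, and $\kappa$ is positive on these generators. Thus
$r_q(C)$ is pointed, and it has dimension $\rho$. For each extremal ray choose
one vertex $v$ for which $r_q(v)$ generates that ray, and triangulate $r_q(C)$
using only these rays. The maximal cones correspond to a family $\T_q$ of
$\rho$-element sets of chosen vertices, each independent at $q$. For
$T\in\T_q$ let $\delta_{q,T}>0$ be the volume of the parallelepiped spanned by
the $r_q(v)$, $v\in T$.

Suppose that $z\in C$ and $\pi(z)\in\sigma_q$. Then $r_q(z)\in r_q(C)$ and
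$\kappa(z)=\kappa(\pi(z))+\kappa(r_q(z))$. The cones $\sigma_q$ cover $N_\R$,
so~\eqref{degree} gives
\begin{equation}\label{upper}
I\leq\sum_q\alpha_q\int_{r_q(C)}e^{-\kappa}
=\sum_q\alpha_q\sum_{T\in\T_q}\frac{\delta_{q,T}}{\prod_{v\in T}h_q(v)}.
\end{equation}

For a bound in the other direction, let $C_{q,T}\subset C$ be the cone
generated by the $\tilde v$ with $v\in F_q$ or $v\in T$. Its points have the
form
$$s_q(x)+\sum_{v\in T}t_v\tilde v
=s_q\Bigl(x+\sum_{v\in T}t_vv\Bigr)+\sum_{v\in T}t_vr_q(v),
\qquad x\in\sigma_q,\ t_v\geq0.$$
This parametrisation is injective with Jacobian $\delta_{q,T}$, and $\kappa$
takes the value $\kappa(x)+\sum t_v$. Hence the integral of $e^{-\kappa}$ over
$C_{q,T}$ is $\alpha_q\delta_{q,T}$. For fixed $q$ the cones $C_{q,T}$ have
disjoint interiors, because their images under $r_q$ do. Therefore
\begin{equation}\label{lower}
\alpha_q\sum_{T\in\T_q}\delta_{q,T}\leq I\qquad\text{for every }q.
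\end{equation}
There are $\chi$ vertices $q$. If all the products in~\eqref{upper} exceeded
$\chi$, then~\eqref{upper} and~\eqref{lower} would give $I<I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainEuler}(i)]
Suppose that $h_q(v)>0$. Then $q$ does not minimise $\ip{\cdot}{v}$ on $Q$, so
some edge at $q$ has $\ip{e}{v}\leq-1$. By Lemma~\ref{edgeLem},
$h_q(v)\geq\ell\geq\iota$. Proposition~\ref{volProp} now gives
$\chi\geq\iota^\rho$. Equality clearly holds for $(\PP^{\iota-1})^\rho$.

Conversely, let $\chi=\iota^\rho$. Then every product in~\eqref{upper} equals
$\iota^\rho$, and~\eqref{lower} is an equality for every $q$. So for each $q$
the closed cones $C_{q,T}$ cover $C$. Each $\tilde v$ spans an extremal ray of
$C$, since $\kappa(\tilde v)=1$ and $\pi(\tilde v)$ is a vertex of $P$. It
follows that every vertex outside $F_q$ belongs to some $T\in\T_q$.
Consequently all heights are $0$ or $\iota$, and distinct vertices outside $F_q$
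have distinct classes $r_q(v)$.

Consider an edge as in Lemma~\ref{edgeLem}. As $\ell\geq\iota$, we have
$\ip{e}{v}\in\{0,\pm1\}$ for all $v\in\V$. Both signs occur, because the origin
is interior to $P$. If $\ip{e}{v}=-1$ then $v\in F_{q'}$, and so $r_q(v)=c$.
Thus exactly one vertex has $\ip{e}{v}=-1$. Reversing the edge, exactly one
has $\ip{e}{v}=1$.

Join these two vertices, for each edge of $Q$, and let $\V_1,\ldots,\V_k$ be
the components of the resulting graph on $\V$. Embed $M$ in $\Z^\V$ by
evaluation. The edge directions $e$ generate the lattice of all integer vectors
whose sum over each $\V_i$ is zero. Since they lie in $M$ and span $M_\R$, this
lattice is $M$. Hence $N$ is the quotient of $\Z^\V$ by the relations
$\sum_{v\in\V_i}v=0$, and $X\cong\prod_i\PP^{|\V_i|-1}$. Finally $k=\rho$,
$|\V_i|\geq\iota$ and $\prod_i|\V_i|=\chi=\iota^\rho$, so that $|\V_i|=\iota$
for all $i$.
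\end{proof}

\section{Counting the Facets: The Vertices of Height One}
Vertices of height one contribute nothing to the product in
Proposition~\ref{volProp}, and must be handled differently. It is known that
such a vertex lies in a neighbouring facet~\cite[Lemma~5.5]{Nil05}. We need to
pass to a neighbouring facet while keeping almost all of the others at height
one.

\begin{lem}\label{stepLem}
Let $S\subset\V$ be non-empty and independent at $q$, with $h_q(v)=1$ for all
$v\in S$. There exist a neighbour $q'$ of $q$, a vertex $v_1\in S$ and a set
$S'\subset S\setminus\{v_1\}$ with $|S'|\geq|S|-2$ such that
\begin{itemize}
\item[(i)] the image of $s_q-s_{q'}$ is the line spanned by $r_q(v_1)$;
\item[(ii)] $r_{q'}(v)=r_q(v)$ and $h_{q'}(v)=1$ for all $v\in S'$.
\end{itemize}
\end{lem}
\begin{proof}
Call an edge at $q$, with primitive direction $e$, \emph{descending} if
$\ip{e}{v}<0$ for some $v\in S$. In the notation of Lemma~\ref{edgeLem} we then
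have $0\leq h_{q'}(v)=1+\ell\ip{e}{v}$. This forces $\ell=1$, $\ip{e}{v}=-1$ and
$v\in F_{q'}$, whence $c=r_q(v)$. Since $S$ is independent at $q$, a descending
edge has $\ip{e}{v}<0$ for exactly one $v\in S$.

The origin is interior to $Q$, so $-q=\sum_e\lambda_ee$, where $e$ runs over the
directions of the edges at $q$ and every $\lambda_e$ is positive. For $v\in S$
we have $\ip{q}{v}=0$, that is,
\begin{equation}\label{balance}
\sum_e\lambda_e\ip{e}{v}=0.
\end{equation}
The directions $e$ span $M_\R$, so there is at least one descending edge. Put
$n_e=\sum_{v\in S}\ip{e}{v}$. By~\eqref{balance} we have $\sum_e\lambda_en_e=0$,
and $n_e\geq0$ when the edge is not descending. Hence some descending edge has
$n_e\leq0$.

For this edge, one of the integers $\ip{e}{v}$, $v\in S$, equals $-1$, say for
$v=v_1$. The others are non-negative with sum at most $1$. Thus
$S'=\{v\in S\mid\ip{e}{v}=0\}$ has at least $|S|-2$ elements, and (i) and (ii)
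follow from Lemma~\ref{edgeLem}.
\end{proof}

\begin{prop}\label{fibProp}
Let $S\subset\V$ be independent at $q$, with $h_q(v)=1$ for all $v\in S$. Then
$\chi\geq\tau^{|S|}$.
\end{prop}
\begin{proof}
Let $\G(q,S)$ be the set of vertices $p$ of $Q$ for which the image of
$s_p-s_q$ lies in the span of $r_q(S)$. We prove that
$|\G(q,S)|\geq\tau^{|S|}$ by induction on $n=|S|$, for all $q$ simultaneously.
The case $n=0$ holds because $q\in\G(q,S)$.

Let $n\geq1$ and take $q'$, $v_1$ and $S'$ from Lemma~\ref{stepLem}. The
induction hypothesis applies to $(q,S\setminus\{v_1\})$ and to $(q',S')$. The
identity $s_p-s_q=(s_p-s_{q'})+(s_{q'}-s_q)$ shows that
$$\G(q,S\setminus\{v_1\})\cup\G(q',S')\subset\G(q,S).$$
If some $p$ belonged to both sets on the left, the same identity would place
$r_q(v_1)$ in the span of $r_q(S\setminus\{v_1\})$, contrary to independence.
So the union is disjoint. Its size is at least $2>\tau$ when $n=1$, and at least
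$\tau^{n-1}+\tau^{n-2}=\tau^n$ when $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainEuler}(ii)]
Take $q$ and $T$ from Proposition~\ref{volProp}, and let $n$ be the number of
elements of $T$ of height one above $F_q$. The others have height at least two,
so $2^{\rho-n}\leq\chi$. By Proposition~\ref{fibProp}, $\tau^n\leq\chi$. Hence
$\rho\leq\log_2\chi+\log_\tau\chi$. It remains to note that $\chi\geq2$ and
$1+1/\log_2\tau=2.440\ldots$.
\end{proof}

\section{Bounding the Dimension}
The lattice plays no part in this section.

\begin{defn}
A \emph{deformation} of an $m$-dimensional polytope $G\subset\R^m$ is a map $u$
from its vertices to $\R^m$ such that $u(q')-u(q)$ is a multiple of $q'-q$ for
every edge $[q,q']$. It is \emph{trivial} if it has the form
$u(q)=\lambda q+b$ with $\lambda\in\R$ and $b\in\R^m$.
\end{defn}

The component of a deformation $u$ normal to a facet is constant on that facet.
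Thus for small $t$ the points $q+tu(q)$ are the vertices of a polytope with the
same normal fan as $G$, whose support numbers depend affinely on $t$. We shall
use two known results, neither of which requires $G$ to be simple.

\begin{prop}[\cite{Bri88,Law91}]\label{brion}
Let $\xi$ be a generic linear function on $\R^m$. There are non-zero real
numbers $w_q$, indexed by the vertices of $G$ and depending only on $\xi$ and on
the normal cone at $q$, such that
$$\sum_qw_q\,\xi(q)^j=0\quad(0\leq j<m),\qquad
\sum_qw_q\,\xi(q)^m=m!\vol(G).$$
\end{prop}

These are the first Taylor coefficients in Brion's identity
$t^m\int_Ge^{t\xi}=\sum_qw_qe^{t\xi(q)}$.

\begin{prop}[\cite{Izm10}]\label{hessian}
Let $m\geq2$. The volume, as a function of the support numbers of the facets, is
twice continuously differentiable near $G$. Its Hessian at $G$ has exactly one
positive eigenvalue, and its kernel is the $m$-dimensional space arising from
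translations.
\end{prop}

\begin{lem}\label{lowerLem}
Let $G$ have dimension $m\geq2$, and let $U$ be a $k$-dimensional space of
deformations of $G$ whose only trivial element is zero.
\begin{itemize}
\item[(i)] $G$ has at least $m+1+(m-1)k$ vertices.
\item[(ii)] If $k\geq1$ and every element of $U$ vanishes on a set $W$ of
vertices, then at least $(m-1)k+1$ vertices lie outside $W$.
\end{itemize}
\end{lem}
\begin{proof}
Let $U^+$ be spanned by $U$ and the deformation $u_0(q)=q$. It has dimension
$k+1$ and contains no non-zero translation. The Hessian of the volume induces a
bilinear form $B$ on $U^+$, with $B(u_0,u_0)=m(m-1)\vol(G)>0$. By
Proposition~\ref{hessian}, $B$ is negative definite on the orthogonal complement
of $u_0$, and so is non-degenerate.

Take $\xi$ and $w_q$ from Proposition~\ref{brion}, and pair functions on the
vertices of $G$ by $(f,g)=\sum_qw_qf(q)g(q)$. For $u\in U^+$ and
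$1\leq i\leq m-1$ put
$$f_{u,i}(q)=\xi(u(q))\,\xi(q)^{i-1}.$$
Apply Proposition~\ref{brion} to the polytopes with vertices $q+tu(q)+t'u'(q)$,
and compare the coefficients of $t$ and of $tt'$. We obtain
$$(f_{u,i},1)=0,\qquad
(f_{u,i},f_{u',j})=\begin{cases}0&\text{if }i+j<m,\\
(m-2)!\,B(u,u')&\text{if }i+j=m.\end{cases}$$
Also $(1,1)=0$ and $(1,\xi^m)\neq0$. Let $u$ run through a basis of $U^+$, and
list the functions $1$, $f_{u,1},\ldots,f_{u,m-1}$, $\xi^m$ in blocks in this
order. Their Gram matrix has zero blocks above the antidiagonal and invertible
blocks on it. These $2+(m-1)(k+1)$ functions are therefore linearly
independent, which proves (i).

In (ii) some vertex lies outside $W$. The $f_{u,i}$ with $u\in U$ span a space
of dimension $(m-1)k$. They vanish on $W$ and satisfy $(f,1)=0$. Since every
$w_q$ is non-zero, this equation defines a proper subspace of the functions
vanishing on $W$, and (ii) follows.
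\end{proof}

\begin{prop}\label{linProp}
Every polar pair $(X,Y)$ of dimension $d\geq3$ satisfies
$$\chi_X-d-\rho_Y\geq(d-2)(\rho_X-1).$$
\end{prop}
\begin{proof}
For $\varphi\in\D(P)$ the map $q\mapsto m_q(\varphi)$ is a deformation of $Q$,
because $m_q(\varphi)-m_{q'}(\varphi)$ vanishes on $\sigma_q\cap\sigma_{q'}$.
These deformations form a space $\mathcal{U}$ of dimension $d+\rho_X$ which
contains all the trivial ones.

Following~\cite{Eik93,He26}, order the facets $G_1,G_2,\ldots$ of $Q$ so that
each after the first shares a ridge with an earlier one. Let $W_i$ be the set of
vertices of $G_1,\ldots,G_i$, let $W_0=\emptyset$, and put
$n_i=|W_i\setminus W_{i-1}|$. Consider the restrictions of $\D(Q)$ and of
$\mathcal{U}$ to $W_i$, and let $a_i$ and $k_i$ respectively be the amounts by
which their dimensions exceed those for $W_{i-1}$. Then
\begin{equation}\label{totals}
\sum n_i=\chi_X,\qquad\sum a_i=d+\rho_Y,\qquad\sum k_i=d+\rho_X.
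\end{equation}
An element of $\mathcal{U}$ which vanishes at a vertex of $G_i$ takes values
parallel to $G_i$ at all vertices of $G_i$. It thus restricts to a deformation
of this $(d-1)$-dimensional polytope.

We have $a_1=d$. Every element of $\mathcal{U}$ is uniquely the sum of a trivial
deformation and one which vanishes at both ends of a fixed edge of $G_1$. The
restrictions to $G_1$ of the latter form a space of dimension $k_1-d-1$. By
Lemma~\ref{lowerLem}(i),
\begin{equation}\label{first}
n_1-a_1\geq(d-2)(k_1-d-1).
\end{equation}

Now let $i\geq2$, so that $W_{i-1}$ contains the vertices of a facet of $G_i$.
A function in $\D(Q)$ is linear on the cone over $G_i$, hence
$a_i\leq\min\{1,n_i\}$. The elements of $\mathcal{U}$ which vanish on $W_{i-1}$
restrict to a $k_i$-dimensional space of deformations of $G_i$. Since $d\geq3$,
they vanish at two or more vertices of $G_i$, so none but zero is trivial. If
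$k_i\geq1$ then Lemma~\ref{lowerLem}(ii) gives $n_i\geq(d-2)k_i+1$. Whether or
not $k_i=0$, we obtain
\begin{equation}\label{later}
n_i-a_i\geq(d-2)k_i.
\end{equation}
Adding~\eqref{first} and~\eqref{later}, and using~\eqref{totals}, gives the
result.
\end{proof}

\begin{cor}\label{dimCor}
A polar pair of dimension $d\geq3$ and stage $\eps$, with $\chi_X\leq\chi_Y$,
satisfies $\eps\geq(d-3)(\rho_X-1)$. If $\rho_X\geq2$ then $d\leq\eps+3$ and
$\chi_X\leq6\eps+14$.
\end{cor}
\begin{proof}
Subtracting $\rho_X-1$ from both sides in Proposition~\ref{linProp} gives the
first inequality, and hence the bound on $d$. By~\cite[Theorem~1.1]{HN26} both
$\rho_X$ and $\rho_Y$ are at most $2d$. So for $\rho_X\geq2$,
$$\chi_X=\eps+d-1+\rho_X+\rho_Y\leq\eps+5d-1\leq6\eps+14.$$
\end{proof}

\section{Determining the Growth of the Picard Rank}
\begin{proof}[Proof of Theorem~\ref{mainStage}]
The first inequality and the finiteness statement follow from
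Corollary~\ref{dimCor}, as there are finitely many reflexive polytopes in each
dimension. The second inequality is clear when $\rho_X=1$, and otherwise follows
from Corollary~\ref{dimCor} and Theorem~\ref{mainEuler}(ii).

For the lower bound, let $m\geq1$ and $n=5m+2$. Let $P$ be the free sum of the
cube $[-1,1]^n$ and $m$ copies of the hexagon with vertices $\pm(1,0)$,
$\pm(0,1)$, $\pm(1,1)$. Then $P$ is reflexive, and $X$ is the product of the
variety of the cube with $m$ del Pezzo surfaces of degree six. Hence
$$\rho_X\geq4m+1,\qquad\chi_X=(10m+4)6^m,\qquad\chi_Y=2^{5m+2}+6m.$$
We have $\chi_X\leq\chi_Y$, and the stage is at most $\chi_X$. Given a large
$\eps$, take the greatest $m$ with $(10m+4)6^m\leq\eps$. Then
$\rho_X\geq(4/\log_26-o(1))\log_2\eps$, and $4/\log_26=1.547\ldots$.
\end{proof}

For $\eps\leq1$ and $d\geq4$, one member of a polar pair always has Picard rank
one~\cite{He26}. Our last example shows that in general both ranks can be large
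at once, again at the logarithmic rate.

\begin{prop}\label{bothLarge}
For each $m\geq2$ there is a polar pair of dimension $2m$ and stage at most
$(2m+1)2^m$ in which both varieties have Picard rank at least $m$.
\end{prop}
\begin{proof}
For $t\in\R^m$ write $t^+=\sum_j\max\{t_j,0\}$ and $t^-=\sum_j\max\{-t_j,0\}$.
Put
$$Q=\{(x,t)\in\R^m\times\R^m\mid t^++t^-\leq1,\
-1+t^+\leq x_i\leq1-t^-\text{ for all }i\}.$$
Equivalently, $Q$ is cut out by the inequalities
\begin{equation}\label{ineqs}
\sum_j\pm t_j\leq1,\qquad x_i-\sum_{j\in J}t_j\leq1,\qquad
-x_i+\sum_{j\in J}t_j\leq1,
\end{equation}
for all choices of signs, all $i$ and all $J\subset\{1,\ldots,m\}$. The fibre of
$Q$ over $t$ is a cube of side $2-t^+-t^-\geq1$, whose vertices depend affinely
on $t$ within each orthant. So $Q$ is the convex hull of its fibres over
$0,\pm e_1,\ldots,\pm e_m$, which are lattice cubes. Together
with~\eqref{ineqs} this shows that $Q$ is reflexive. It has at most
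$(2m+1)2^m$ vertices, and this number bounds the stage.

Equality in any of~\eqref{ineqs} at a point of $Q$ confines $t$ to one closed
orthant. Hence the functions $|t_j|$ belong to $\D(Q)$. Next, each chord of $Q$
parallel to the $x_i$-axis has length at least one, so the unit segment in that
direction is a Minkowski summand of $Q$. Its support function is then linear on
each cone of the normal fan of $Q$. In other words, if $P$ is the polar of $Q$
and $y_i$ is the coordinate dual to $x_i$, then $|y_i|\in\D(P)$. Each of these
two families of $m$ functions is linearly independent modulo linear functions,
so both Picard ranks are at least $m$.
\end{proof}

\end{document}
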